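\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{problem}[subsection]{Problem}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\newcommand{\trace}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\ML}{\mathscr{M}_L}
\newcommand{\MLa}{\mathscr{M}_L^a}
\newcommand{\AL}{\mathscr{A}_L}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Omegabar}{\overline\Omega}
\newcommand{\Golab}{Go{\l}\k{a}b}

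\title{Optimal reinforcing networks: a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alberti, Buttazzo, Guarino Lo Bianco
and Oudet on the optimal reinforcement of a membrane by a connected network
with multiplicity. The proof works with the flux instead of the displacement,
and needs no Sobolev spaces on networks. It also shows that, for every nonzero
load, all optimal reinforcements use the whole available mass and have no
singular part; this was known for loads in $L^p$, $p>1$, with full support.
\end{abstract}

\maketitle

\section{Introduction}
\label{sintro}

Consider a membrane which occupies a bounded Lipschitz domain
$\Omega\subset\R^2$, is clamped along $\bd\Omega$, and carries a load $f$.
If a material of stiffness $m>0$ is distributed on it according to a positive
measure $\mu$, a displacement $u$ has energy
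\[
E_f(\mu,u):=\frac12\int_\Omega|\nabla u|^2\,dx
+\frac m2\int_\Omega|\nabla u|^2\,d\mu-\int_\Omega u\,df\,,
\]
and the rigidity of the structure is measured by
\[
\EE_f(\mu):=\inf\big\{E_f(\mu,u)\colon u\in C^\infty_c(\Omega)\big\}\,.
\]
The reinforcements of interest are the length measures $\HH^1\trace S$ of the
networks in
\[
\AL:=\big\{S\subset\Omega\colon
\text{$S$ compact and connected, $\HH^1(S)\le L$}\big\}\,,
\]
where $L>0$ is given. Passing to the weak* closure $\ML$ of these measures,
taken among measures on $\Omegabar$, one arrives at the relaxed problem
\begin{equation}
\label{maxpb}
\max\big\{\EE_f(\mu)\colon\mu\in\ML\big\}\,.
\end{equation}

This problem was introduced by Alberti, Buttazzo, Guarino Lo Bianco and Oudet.
Their main result \cite[Theorem~2.6]{abgo} says that some solution is a network
with multiplicity, $\mu=\theta\,\HH^1\trace S$, of total mass $L$, and that
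\emph{every} solution is of this kind if $f\in L^p(\Omega)$ with $p>1$ and the
support of $f$ is $\Omegabar$. Our purpose is to give a simpler proof. As a
by-product the second statement extends to every measure $f\ne0$
(Theorem~\ref{main}). This confirms the expectation in
\cite[Remark~2.7(ii)]{abgo} that the hypothesis on the support can be relaxed.

\subsection{Displacement versus flux}
The first difficulty is to show that neither the singular part of $\mu$ nor the
normal derivative of $u$ contributes to $\EE_f(\mu)$. In
\cite[3.4--3.12]{abgo} this is done by composing $u$ with two families of
specially constructed maps, which collapse null sets and flatten neighborhoods
of rectifiable sets.

We use instead the \emph{flux}, a vector field $\sigma$ with
$-\dive\big(\sigma\,(dx+m\mu)\big)=f$ which is provided by the Riesz
representation theorem. A single family of test functions shows both that
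$\sigma$ vanishes on sets of zero length and that it is tangent to the network
(Lemma~\ref{tangent}). It then suffices to complete a square.

\subsection{Saturation of the constraint}
The second difficulty is to show that every solution has mass $L$. The argument
in \cite[Lemma~3.13]{abgo} attaches to $S$ a segment along which the
equilibrium displacement is not constant. It relies on a Sobolev space
$H^1_0(\Omega)\cap H^1(S)$, on the density of smooth functions in that space,
and on interior regularity.

Here we spend the spare mass on replacing $\mu$ by $(1+\eps)\mu$. If this gains
nothing, then no flux runs through $\mu$, and the bare membrane is already
optimal. We are then free to place a competitor anywhere in $\Omega$, and
comparison with small circles gives $f=0$ (Lemma~\ref{saturation}).

\subsection{Final remarks}
(i)~The general plan (take a maximizer, discard its singular part, show that no
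mass can be left unused) is that of \cite{abgo}. So are the ideas of
approximating excess mass by short segments and of testing optimality with an
additional curve. We know of no other proof of the theorem. An analogue of its
first part for the principal eigenvalue is given in \cite{buma}.

\smallskip
(ii)~Duality between displacements and fluxes is classical (see \cite{be} and
\cite[\S1.3]{abgo}). The tangency of vector measures whose divergence is a
measure is also well known: it belongs to the theory of normal currents
\cite[\S4.1]{fe}, and a version of it underlies the tangent space to a measure
of \cite{bobuse} (see also \cite{frma,alma}). We prove what we need by adapting
the usual proof that the gradient of a Sobolev function vanishes a.e.\ on the
preimage of a null set.

\smallskip
(iii)~The description of $\ML$ requires a local form of \Golab's theorem, for
which see \cite[Proposition~3.2]{abgo} or \cite[Theorem~2.2]{chduma}. We deduce
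it from the classical form by adding a circle; auxiliary curves are a familiar
way of restoring connectedness, see for instance \cite{gi}. The inward
deformation of $\Omegabar$ in Lemma~\ref{approx} is standard as well
(cf.~\cite[\S2.1]{ergu}).

\subsection*{Structure of the paper}
Section~\ref{sform} lists the classical facts we rely on and states the
results. Section~\ref{sproofs} contains the proofs, which use no result from
\cite{abgo}. A few comments are collected in Section~\ref{sopen}.

\section{Existence and structure of solutions of the relaxed problem}
\label{sform}

From now on $f$ is a finite signed measure on $\Omega$. As in \cite{abgo},
\emph{we suppose that $\EE_f(\HH^1\trace S)>-\infty$ for at least one
$S\in\AL$}. By the Sobolev inequality this is automatic when $f\in L^p(\Omega)$
with $p>1$. The positive measures on $\Omegabar$ with mass at most $L$ form a
compact metrizable space for the weak* topology, hence so does $\ML$.

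\subsection{Continua with finite length}
\label{continua}
A \emph{continuum} is a nonempty compact connected subset of $\R^2$. Besides
basic measure theory, we use three classical facts (see
\cite[Chapter~3]{fa}, \cite{alot} and \cite[Chapter~2]{amfupa}).
\begin{itemize}
\item[(a)]
(Blaschke) Every sequence of continua in $\Omegabar$ has a subsequence which
converges in the Hausdorff distance to a continuum.
\item[(b)]
(\Golab\ \cite{go}) If continua $S_n$ converge to $S$ in the Hausdorff
distance, then $\HH^1(S)\le\liminf_n\HH^1(S_n)$.
\item[(c)]
A continuum $S$ with finite length is the image of a Lipschitz path. Hence
$\HH^1$-almost all of $S$ is covered by countably many rotated graphs
$\Gamma_i$ of $C^1$ functions $\R\to\R$, and the tangent line $\tau(x)$ to $S$
is the tangent line to $\Gamma_i$ at $\HH^1$-a.e.\ $x\in S\cap\Gamma_i$.
\end{itemize}
Note that $\Gamma_i=\{g_i=0\}$ for some $g_i\in C^1(\R^2)$ whose gradient never
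vanishes.

\smallskip
We begin with the description of $\ML$ (cf.\ \cite[Proposition~2.1]{abgo}).

\begin{proposition}
\label{closure}
A positive measure $\mu$ on $\Omegabar$ belongs to $\ML$ if and only if
$\mu(\Omegabar)\le L$ and there is a continuum $S\subset\Omegabar$ such that
\begin{equation}
\label{structure}
\mu(\Omegabar\setminus S)=0
\quad\text{and}\quad
\HH^1\trace S\le\mu\,.
\end{equation}
\end{proposition}

If $\mu\ne0$ then $S$ is the support of $\mu$, because a continuum which is not
a point has positive length in every disc centered on it.

\subsection{The class $\MLa$ and the functional $\EE_f^*$}
Given $\mu\in\ML$ and $S$ as above, let $\mu^a$ be the absolutely continuous
part of $\mu$ with respect to $\HH^1\trace S$. It still satisfies
\eqref{structure}, and so $\mu^a\in\ML$. We write $\MLa$ for the class of all
$\mu\in\ML$ with $\mu=\mu^a$. These are the measures $\theta\,\HH^1\trace S$
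with mass at most $L$, where $S\subset\Omegabar$ is a continuum and
$\theta\ge1$. For such a measure we set
\[
E_f^*(\mu,u):=\frac12\int_\Omega|\nabla u|^2\,dx
+\frac m2\int_S|\nabla_\tau u|^2\,d\mu-\int_\Omega u\,df\,,
\]
where $\nabla_\tau u$ is the orthogonal projection of $\nabla u$ on $\tau$, and
we let $\EE_f^*(\mu)$ be the infimum of $E_f^*(\mu,u)$ over
$u\in C^\infty_c(\Omega)$.

\smallskip
The next statement is \cite[Theorem~2.5]{abgo}.

\begin{theorem}
\label{equivalence}
For every $\mu\in\ML$ we have $\EE_f(\mu)=\EE_f(\mu^a)=\EE_f^*(\mu^a)$.
\end{theorem}

The main theorem below contains \cite[Theorem~2.6]{abgo}, since a function in
$L^p(\Omega)$ with support $\Omegabar$ defines a nonzero finite measure.

\begin{theorem}
\label{main}
There is a solution $\mu$ of problem~\eqref{maxpb} such that $\mu\in\MLa$ and
$\mu(\Omegabar)=L$, and any such solution also solves
\begin{equation}
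\label{maxstar}
\max\big\{\EE_f^*(\mu)\colon\mu\in\MLa\,,\ \mu(\Omegabar)=L\big\}\,.
\end{equation}
If $f\ne0$, then all solutions of problem~\eqref{maxpb} lie in $\MLa$ and have
mass~$L$.
\end{theorem}

\section{Proofs of the results in Section~\ref{sform}}
\label{sproofs}

The first two lemmas are the two implications in Proposition~\ref{closure}.

\begin{lemma}
\label{localgolab}
Every $\mu\in\ML$ has mass at most $L$ and satisfies \eqref{structure} for some
continuum $S\subset\Omegabar$.
\end{lemma}

\begin{proof}
Write $\mu$ as the limit of $\HH^1\trace S_n$ with continua $S_n\in\AL$. By
\S\ref{continua}(a),(b) we may suppose that $S_n$ converges to a continuum
$S\subset\Omegabar$ with finite length. Clearly $\mu(\Omegabar)\le L$ and
$\mu(\Omegabar\setminus S)=0$. If $S$ is a point we are done.

Otherwise let $B$ be an open disc with $\diam B<\diam S$, and let $\pi$ be the
nearest-point projection onto $\overline B$. For large $n$ the set $S_n$ is not
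contained in $B$, so the connected set $\pi(S_n)$ meets $\bd B$, and
\[
(S_n\cap B)\cup\bd B=\pi(S_n)\cup\bd B
\]
is a continuum. Since $\pi$ is $1$-Lipschitz, these continua converge to
$(S\cap B)\cup\bd B$. Applying \S\ref{continua}(b) and subtracting the length
of $\bd B$, we get
\[
\HH^1(S\cap B)\le\liminf_{n\to\infty}\HH^1(S_n\cap B)\le\mu(\overline B)\,.
\]
Letting $B$ decrease to a closed disc $D$, we find $\HH^1(S\cap D)\le\mu(D)$
for all small closed discs. Besicovitch's differentiation theorem, applied to
$\HH^1\trace S$ and $\mu$ with respect to their sum, gives
$\HH^1\trace S\le\mu$.
\end{proof}

\begin{lemma}
\label{approx}
If $\mu$ has mass at most $L$ and satisfies \eqref{structure} for some
continuum $S\subset\Omegabar$, then $\mu\in\ML$.
\end{lemma}

\begin{proof}
The positive measure $\nu:=\mu-\HH^1\trace S$ is a weak* limit of finitely
supported positive measures on $S$ with the same mass. As $\ML$ is closed, we
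may suppose that $\nu$ is a finite sum $\sum_ja_j\delta_{x_j}$ with
$x_j\in S$.

\smallskip
\emph{Step 1. The case $S\subset\Omega$.}
At each $x_j$ we attach to $S$, one at a time, $n$ segments of length $a_j/n$.
We choose each segment so that it meets the set built so far in a set of zero
length; since that set has finite length, only countably many directions are
forbidden. For large $n$ the resulting continuum $S_n$ lies in $\Omega$. It has
length $\mu(\Omegabar)\le L$, and $\HH^1\trace S_n\to\mu$.

\smallskip
\emph{Step 2. The case $\mu(\Omegabar)<L$.}
Since $\Omega$ is Lipschitz, there are a finite open cover $\{U_i\}$ of
$\Omegabar$ and vectors $e_i$ (possibly zero) such that $y+se_i\in\Omega$
whenever $y\in U_i\cap\Omegabar$ and $0<s\le1$. Take nonnegative
$\chi_i\in C^\infty_c(U_i)$ with sum $1$ on $\Omegabar$, and set
\[
\Phi_t(x):=x+t\sum_i\chi_i(x)\,e_i\,.
\]
Then $\Phi_t(\Omegabar)\subset\Omega$ for small $t>0$. Indeed, one goes from
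$x\in\Omegabar$ to $\Phi_t(x)$ by successive translations $t\chi_i(x)e_i$ with
$\chi_i(x)>0$. If $t$ is small, independently of $x$, each of them starts in
the corresponding $U_i$, and so by induction ends in $\Omega$.

The map $\Phi_t$ multiplies distances by factors between $1-Ct$ and $1+Ct$,
with $C$ independent of $t$. Hence
\[
\mu_t:=\HH^1\trace\Phi_t(S)+\sum_ja_j\delta_{\Phi_t(x_j)}
\]
lies between $1-Ct$ and $1+Ct$ times the push-forward of $\mu$ under $\Phi_t$.
Thus $\mu_t\to\mu$ as $t\to0$, and $\mu_t\in\ML$ for small $t$ by Step~1.

\smallskip
\emph{Step 3. The case $\mu(\Omegabar)=L$.}
We approximate $\mu$ by measures covered by Step~2. If $\nu\ne0$ we replace
$\nu$ by $(1-\eps)\nu$. If $\nu=0$ we write $S=\gamma([0,1])$ with $\gamma$
Lipschitz, and replace $S$ by a continuum $\gamma([0,t])$ of length $L-\eps$,
which exists because $\HH^1(\gamma([0,t]))$ is continuous in $t$.
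\end{proof}

We now turn to the energy. The field $\sigma$ in the next lemma is called the
\emph{flux} of $\mu$.

\begin{lemma}
\label{flux}
Let $\mu\in\ML$ satisfy $\EE_f(\mu)>-\infty$, and let $\lambda$ be the
restriction of $dx+m\mu$ to $\Omega$. Then there is
$\sigma\in L^2(\lambda;\R^2)$ such that, for all $u\in C^1_c(\Omega)$,
\begin{gather}
\int\sigma\cdot\nabla u\,d\lambda=\int u\,df\,,
\label{div}\\
E_f(\mu,u)=\EE_f(\mu)+\frac12\int|\nabla u-\sigma|^2\,d\lambda\,,
\qquad
\EE_f(\mu)=-\frac12\int|\sigma|^2\,d\lambda\,.
\label{square}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\lambda;\R^2)$, and let $G$ be the subspace
of all $\nabla u$ with $u\in C^\infty_c(\Omega)$. Since
$E_f(\mu,tu)\ge\EE_f(\mu)$ for every $t\in\R$, we have
\[
\Big(\int u\,df\Big)^2\le-2\,\EE_f(\mu)\,\|\nabla u\|^2\,.
\]
So $\nabla u\mapsto\int u\,df$ is a well-defined bounded linear functional on
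$G$, and it is represented by some $\sigma\in\overline G$. This is \eqref{div},
which extends to $C^1_c(\Omega)$ by mollification. It follows that
$E_f(\mu,u)=\frac12\|\nabla u-\sigma\|^2-\frac12\|\sigma\|^2$, and this gives
\eqref{square} because $\sigma\in\overline G$.
\end{proof}

\begin{lemma}
\label{tangent}
Let $\lambda$ and $\sigma$ be as in Lemma~\ref{flux}, let $g\in C^1(\R^2)$, and
let $N\subset\R$ be Lebesgue-negligible. Then $\sigma\cdot\nabla g=0$
$\lambda$-a.e.\ on $g^{-1}(N)$.
\end{lemma}

\begin{proof}
We may suppose that $N$ is Borel, and then, by the inner regularity of the
push-forward of $\lambda$ under $g$, that it is compact. The $C^1$ functions
\[
h_n(t):=\int_{-\infty}^t\big(1-n\dist(s,N)\big)^+ds
\]
satisfy $0\le h_n'\le1$ and $h_n'\to1_N$ pointwise, while $h_n\to0$ uniformly
because $N$ is compact and negligible. Given $\varphi\in C^1_c(\Omega)$,
equation \eqref{div} with $u=\varphi\,h_n(g)$ reads
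\[
\int\varphi\,h_n'(g)\,\sigma\cdot\nabla g\,d\lambda
=\int h_n(g)\,\varphi\,df-\int h_n(g)\,\sigma\cdot\nabla\varphi\,d\lambda\,.
\]
In the limit we obtain
$\int_{g^{-1}(N)}\varphi\,\sigma\cdot\nabla g\,d\lambda=0$, and $\varphi$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivalence}]
Obviously $\EE_f^*(\mu^a)\le\EE_f(\mu^a)\le\EE_f(\mu)$. It remains to prove
$\EE_f(\mu)\le\EE_f^*(\mu^a)$, and we may suppose $\EE_f(\mu)>-\infty$. Let
$\sigma$ be the flux of $\mu$.

Take $S$ as in \eqref{structure} and $g_i$ as in \S\ref{continua}. Choose a
Borel set $Z\subset S$ with $\HH^1(Z)=0$ which carries $\mu-\mu^a$, and so
large that for every $x\in S\setminus Z$ there is $i$ with $g_i(x)=0$ and
$\tau(x)=\nabla g_i(x)^\perp$. Let $P(x)$ be the orthogonal projection onto
\[
\{0\}\ \text{ if }x\in Z\,,\qquad
\tau(x)\ \text{ if }x\in S\setminus Z\,,\qquad
\R^2\ \text{ if }x\notin S\,.
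\]
Then $P\sigma=\sigma$ $\lambda$-a.e. On $Z$ this follows from
Lemma~\ref{tangent}, taking for $g$ each of the two coordinate functions and
$N=g(Z)$. On $S\setminus Z$ it follows from the same lemma with $g=g_i$ and
$N=\{0\}$. Since $S$ has zero area, \eqref{div} and \eqref{square} give, for
every $u\in C^\infty_c(\Omega)$,
\[
E_f^*(\mu^a,u)
=\int\Big(\frac12|P\nabla u|^2-\sigma\cdot P\nabla u\Big)\,d\lambda
\ge-\frac12\int|\sigma|^2\,d\lambda=\EE_f(\mu)\,.\qedhere
\]
\end{proof}

\begin{lemma}
\label{saturation}
If problem~\eqref{maxpb} has a solution $\mu$ with $\mu(\Omegabar)<L$, then
$f=0$.
\end{lemma}

\begin{proof}
By the standing assumption $\EE_f(\mu)$ is finite; let $\sigma$ be the flux
of $\mu$. If $\nu$ is a positive measure with $\mu+\nu\in\ML$, then by
\eqref{square}
\[
E_f(\mu+\nu,u)=\EE_f(\mu)+\frac12\int|\nabla u-\sigma|^2\,d\lambda
+\frac m2\int|\nabla u|^2\,d\nu\,.
\]
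As $\mu$ is optimal, the infimum of the left-hand side is at most $\EE_f(\mu)$.
So there are $u_n\in C^\infty_c(\Omega)$, depending on $\nu$, such that
\begin{equation}
\label{twolimits}
\nabla u_n\to\sigma\ \text{ in }L^2(\lambda)
\quad\text{and}\quad
\nabla u_n\to0\ \text{ in }L^2(\nu)\,.
\end{equation}

\emph{Step 1. The zero measure is a solution.}
By Proposition~\ref{closure} we can take $\nu=\eps\mu$ with $\eps>0$ small, and
\eqref{twolimits} gives $\sigma=0$ $\mu$-a.e.\ in $\Omega$. Hence, by
\eqref{div} and \eqref{square}, for every $u\in C^\infty_c(\Omega)$
\[
E_f(0,u)=\int_\Omega\Big(\frac12|\nabla u|^2-\sigma\cdot\nabla u\Big)\,dx
\ge-\frac12\int_\Omega|\sigma|^2\,dx=\EE_f(\mu)\,.
\]
Thus $0\in\ML$ is optimal too.

\smallskip
\emph{Step 2. Conclusion.}
By Step~1 we may suppose that $\mu=0$, so that $\lambda=dx$. Let $B$ be any
disc with closure in $\Omega$ and perimeter at most $L$, and apply
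\eqref{twolimits} with $\nu=\HH^1\trace\bd B$. If $\eta$ is the outer normal
and $x_0$ is a point of $\bd B$, the divergence theorem yields
\[
\Big|\int_B\nabla u_n\,dx\Big|
=\Big|\int_{\bd B}\big(u_n-u_n(x_0)\big)\,\eta\,d\HH^1\Big|
\le L\int_{\bd B}|\nabla u_n|\,d\HH^1\to0\,.
\]
Therefore $\int_B\sigma\,dx=0$ for all such discs. By Lebesgue's
differentiation theorem $\sigma=0$ a.e., and $f=0$ by \eqref{div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Being an infimum of weakly* continuous functions, $\EE_f$ is upper
semicontinuous, and so it attains its maximum on the compact set $\ML$.

Suppose that $f\ne0$ and let $\mu$ be any solution. By
Theorem~\ref{equivalence} the measure $\mu^a\in\ML$ is a solution as well, and
Lemma~\ref{saturation} gives
\[
L=\mu^a(\Omegabar)\le\mu(\Omegabar)\le L\,.
\]
Hence $\mu=\mu^a$ and $\mu(\Omegabar)=L$. If instead $f=0$, then $\EE_f$
vanishes identically, and $\HH^1\trace S$ is a solution of the required kind
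for any simple arc $S\subset\Omega$ of length $L$.

Finally, $\EE_f^*=\EE_f$ on $\MLa$ by Theorem~\ref{equivalence}. Thus a
solution of \eqref{maxpb} which is admissible for \eqref{maxstar} solves
\eqref{maxstar}.
\end{proof}

\section{Remarks and open questions}
\label{sopen}

\begin{remark}
The hypothesis $f\ne0$ in the last statement of Theorem~\ref{main} is
necessary: for $f=0$ the measures $0$ and $L\delta_x$, with $x\in\Omega$, are
both optimal.
\end{remark}

\begin{remark}
We have taken the networks in $\AL$ to be compact. Allowing networks which are
only relatively closed in $\Omega$ does not change $\ML$. Indeed a connected
subset of the plane has the same length as its closure (see \cite{dmto}), so
the length measure of such a network belongs to $\ML$ by
Proposition~\ref{closure}.
\end{remark}

\begin{problem}
It is asked in \cite[Problem~6.2]{abgo} whether every $\mu\in\ML$ can be
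approximated by networks in $\AL$ with convergence of the energies. The proof
above does not need this property and does not decide it, since
Lemma~\ref{approx} provides only weak* convergence.
\end{problem}

\end{document}
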